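# Uniqueness and short-time asymptotics for the spatially homogeneous Landau–Fermi–Dirac equation with saturated initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weak solutions of the spatially homogeneous Landau–Fermi–Dirac equation with Coulomb potential whose initial datum is the indicator function of a bounded Lipschitz set. For such data the diffusion matrix vanishes identically. Unless the set is a ball, the solutions form exactly a one-parameter family: the datum stays frozen for an arbitrary time and then follows a unique melting solution. This solution is the limit of non-saturated approximations, and it leaves the datum through a self-similar layer, which we identify. The proof combines estimates localized at the scale of the layer with a strict sublinearity property of a viscous Burgers profile.

## 1. Introduction

The Landau–Fermi–Dirac equation describes grazing Coulomb collisions in a gas of fermions. After the quantum parameter is normalized, the spatially homogeneous equation reads

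$$
\partial_t f=\nabla\cdot\big(A[g]\nabla f-b[f]\,g\big),\qquad g:=f(1-f). \tag{1.1}
$$

Here $f=f(t,v)$, with $t\ge0$ and $v\in\mathbb R^3$, satisfies the Pauli bound $0\le f\le1$, and

$$
A[u]=a*u,\quad a(z)=\frac1{8\pi|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad b[u]=\nabla\cdot A[u]=-\frac{z}{4\pi|z|^3}*u. \tag{1.2}
$$

In particular, $\nabla\cdot b[u]=-u$.

### 1.1. Fundamental properties of the equation

The weak form of (1.1) is

$$
\frac d{dt}\int f\varphi\,dv=\int f\big(A[g]:\nabla^2\varphi+b[g]\cdot\nabla\varphi\big)\,dv+\int g\,b[f]\cdot\nabla\varphi\,dv. \tag{1.3}
$$

It requires no regularity of $f$. Its right-hand side vanishes for $\varphi=1,v_i,|v|^2$, which gives the conservation of mass, momentum and energy.

The entropy is

$$
S(f)=-\int\big(f\log f+(1-f)\log(1-f)\big)\,dv.
$$

Its integrand lies between $g$ and $Cg^{3/4}$. Formally $\frac d{dt}S(f)=D(f)$, where

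$$
D(f)=\frac1{16\pi}\iint_{gg_*>0}\frac{|(v-v_*)\times(g_*\nabla f-g\,(\nabla f)_*)|^2}{|v-v_*|^3\,g\,g_*}\,dv\,dv_*. \tag{1.4}
$$

A distribution is *saturated* if $S(f)=0$, that is, if $f=\mathbf 1_E$ for some set $E$. In that case $g=0$. By (1.3), every saturated distribution is a stationary weak solution.

### 1.2. Previous work

• **Non-saturated data.** Bagland [4] proved well-posedness for hard potentials. Regularity and long-time behaviour for hard and moderately soft potentials are studied in [3, 2]. For the Coulomb potential, Golding, Gualdani and Zamponi [11] proved global existence when $S(f_0)>0$. They also proved uniqueness when, in addition, $f_0$ has a finite moment of order greater than $9$. This is the closest earlier result to ours.

• **The inhomogeneous equation.** Sampaio [17] constructed global weak solutions. Golding and Henderson [12] constructed global smooth solutions for rapidly decaying data that stay away from both $0$ and $1$ on some ball of phase space.

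• **Saturated states.** Equilibria and entropy production are studied in [5, 1]. It is observed in [11] that all indicator functions are formally stationary. Such data describe a gas at zero entropy with an arbitrary Fermi surface. They are also the water-bag data for which Kadomtsev and Pogutse [13] derived a collision integral with the same factor $f(1-f)$; see [9]. To our knowledge, the solutions issued from these data have not been classified.

• **The classical equation.** For the Landau–Coulomb equation, Fournier [10] proved that bounded solutions of finite energy are unique.

### 1.3. Goals and difficulties

The uniqueness theory above uses $S(f_0)>0$ to make (1.1) parabolic from the initial time. We consider two questions about the remaining case.

**(Q1).** What are all the solutions with datum $\mathbf 1_E$? Is one of them selected by approximation with non-saturated data?

**(Q2).** If a solution leaves the saturated state, at what rate and with what profile does it do so?

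There are two difficulties.

• Suppose that the jump of $\mathbf 1_E$ has spread over a layer of width $\ell(t)$. Then $A[g]\sim\ell$, which suggests $(\ell^2)'\sim\ell$. This ordinary differential equation has both the solution $\ell=0$ and a solution $\ell\sim t$. In the second regime, a relative error in $A[g]$ produces a relative error of the same order in $g$, however short the time interval. Gronwall's inequality therefore cannot give uniqueness. We must show that the feedback factor is strictly less than $1$.

• When $\ell\sim t$, the drift in (1.1) is as strong as the diffusion, and it can compress the layer. Moreover, all points of $\partial E$ interact through $A[g]$. The leading-order problem is thus nonlinear and nonlocal.

### 1.4. Notations, main results and strategies

#### 1.4.1. Notations

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $E$. We set $\langle v\rangle=(1+|v|^2)^{1/2}$ and $x^+=\max\{x,0\}$. A subscript $*$ denotes evaluation at $v_*$.

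Throughout, $E\subset\mathbb R^3$ is a nonempty bounded open set with Lipschitz boundary $\Gamma$. It need not be connected. We write $\sigma$ for surface measure on $\Gamma$, $\mathbf n$ for the outer normal, and $d(v)=\operatorname{dist}(v,\Gamma)$. By Rademacher's theorem, $\Gamma$ has a tangent plane at $\sigma$-almost every point. We call such points *regular*.

#### 1.4.2. Function spaces

Let $\|u\|_{L^1_m}=\int|u|\langle v\rangle^m\,dv$. We denote by $\mathcal M$ the set of functions $0\le f\le1$ that belong to $L^1_m$ for every $m$. For $0<t\le1$ and $\kappa\ge0$, define the localized norms

$$
\|u\|_{X^p_{t,\kappa}}:=\sup_{z\in\mathbb R^3}e^{\kappa d(z)/t}\Big(t^{-3}\int_{B_t(z)}|u|^p\,dv\Big)^{1/p}.
$$

A *weak solution* is a function $f\in C([0,\infty);L^1)$ with $0\le f\le1$ that satisfies (1.3) for all $\varphi\in C_c^\infty(\mathbb R^3)$. We assume neither an entropy inequality nor any regularity in $v$.

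A *melting solution* is a weak solution with $f(0)=\mathbf 1_E$ and $S(f(t))>0$ for all $t>0$.

#### 1.4.3. Main results

**Theorem 1.1 (Classification and stability).** *Suppose that $E$ is not a ball.*

*(1) There exists a melting solution $f_E$.*

*(2) The melting solution is unique. The weak solutions with datum $\mathbf 1_E$ are exactly*

$$
f(t)=f_E\big((t-T_*)^+\big),\qquad T_*\in[0,\infty].
$$

*(3) Let $f_0^j\in\mathcal M$ be bounded in $L^1_2$, with $S(f_0^j)>0$ and $f^j_0\to\mathbf 1_E$ in $L^1$. Then the weak solutions with data $f_0^j$ converge to $f_E$ in $C([0,T];L^1)$ for every $T>0$.*

We add some comments.

(i) If $E=B_R(v_0)$, the stationary solution is the only one. Indeed, the conservation laws give $\int(f(t)-\mathbf 1_E)(|v-v_0|^2-R^2)\,dv=0$, and the integrand is nonnegative.

(ii) Every solution in (2) conserves mass, momentum and energy and has nondecreasing entropy. These properties therefore do not select a solution, and the analogue of Fournier's theorem fails for (1.1). Approximation does select one, and it is not the stationary solution.

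(iii) We use the Lipschitz assumption through the volume bound (2.2) and the existence of tangent planes. We do not prove uniqueness of the melting solution for arbitrary measurable sets.

To answer (Q2), we introduce a profile. For $\alpha>0$ and $\beta\in\mathbb R$, let $W=W_{\alpha,\beta}$ be the solution of

$$
\alpha W''+\big(\xi-\beta(1-2W)\big)W'=0,\qquad W(-\infty)=1,\quad W(+\infty)=0; \tag{1.5}
$$

see Lemma 4.2. For $y,y'\in\Gamma$, set

$$
\Phi(\alpha,\beta)=\int_{\mathbb R}W(1-W)\,d\xi,\qquad \beta_E(y)=b[\mathbf 1_E](y)\cdot\mathbf n(y),\qquad K(y,y')=\mathbf n(y)\cdot a(y-y')\mathbf n(y).
$$

**Theorem 1.2 (Short-time asymptotics).** *Suppose that $E$ is not a ball. The equation*

$$
\alpha(y)=\mathcal T\alpha(y):=\int_\Gamma K(y,y')\,\Phi\big(\alpha(y'),\beta_E(y')\big)\,d\sigma(y') \tag{1.6}
$$

*has exactly one solution $\alpha_E\in L^\infty(\Gamma)$ with positive essential infimum.*

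*Let $f$ be a melting solution. Then $\|f(t)-\mathbf 1_E\|_{L^1}\sim S(f(t))\sim t$ for small $t$. As $t\to0$, for almost every $y\in\Gamma$,*

$$
f(t,y+tx)\to W_{\alpha_E(y),\beta_E(y)}\big(x\cdot\mathbf n(y)\big)\quad\text{locally uniformly in }x. \tag{1.7}
$$

*Moreover, locally uniformly in $v$,*

$$
t^{-1}A[g(t)](v)\to A_E(v):=\int_\Gamma a(v-y)\,\Phi\big(\alpha_E(y),\beta_E(y)\big)\,d\sigma(y). \tag{1.8}
$$

#### 1.4.4. Main strategy

(i) *Size of the layer.* We show that $D$ is bounded below near $\mathbf 1_E$. For this we test the integrand of (1.4) in $v_*$, in the manner of Desvillettes–Villani [8] and Desvillettes [7]. Together with localized $L^1$ estimates, this shows that every melting solution has a layer of width comparable to $t$.

(ii) *Profile of the layer.* After rescaling, the equation at each regular point becomes Burgers' equation with a time-dependent viscosity. A comparison argument of the type used by Krasnosel'skii for concave operators [14] forces this viscosity to be $\alpha_E(y)t$. The limit is thus the self-similar viscous approximation studied by Dafermos [6].

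(iii) *Uniqueness.* We normalize the difference of two melting solutions and rescale again. The limit solves the linearized layer problem. An explicit barrier shows that its feedback factor is less than $1$, so the limit vanishes. A localized $L^1$ estimate then contradicts the normalization.

### 1.5. Organization of the paper

Section 2 contains the estimates for the collision operator. Theorem 1.1(1) is proved in Section 3, Theorem 1.2 in Section 4, and Theorem 1.1(2) and (3) in Section 5. Two auxiliary lemmas are given in the Appendix. We use the classical interior estimates for linear parabolic equations, including the De Giorgi–Nash estimate; see [16].

## 2. Analysis of the collision operator

### 2.1. Coercivity estimate

Splitting the convolutions at radius $\|u\|_{L^1}^{1/3}$ gives, for $|u|\le1$,

$$
\|A[u]\|_{L^\infty}\lesssim\|u\|_{L^1}^{2/3},\qquad \|\nabla A[u]\|_{L^\infty}+\|b[u]\|_{L^\infty}\lesssim\|u\|_{L^1}^{1/3}. \tag{2.1}
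$$

Hence (1.3) extends to $\varphi\in C_b^2$, and weak solutions conserve mass. The function $\varphi=\langle v\rangle^m/(1+\varepsilon\langle v\rangle^m)$ satisfies $|\nabla\varphi|+|\nabla^2\varphi|\le C_m\varphi$. By Gronwall's inequality and the limit $\varepsilon\to0$, all moments propagate. A weak solution starting in $\mathcal M$ therefore stays in $\mathcal M$ and conserves momentum and energy.

The next bound is standard; compare [8, 11].

**Lemma 2.1.** *Let $g\ge0$. Suppose that $\int_{B_R\setminus\mathcal C}g\ge m$ for every infinite solid cylinder $\mathcal C$ of radius $\rho$. Then*

$$
A[g](v)\ge\frac{m\rho^2}{8\pi(R+|v|)^3}\,\mathrm{Id}.
$$

*In particular, let $0\le f\le1$, $\|f\|_{L^1_2}\le\Lambda$ and $S(f)\ge\delta>0$. Then $g=f(1-f)$ satisfies $\int g\ge c$ and $A[g]\ge c\langle v\rangle^{-3}\mathrm{Id}$, with $c=c(\delta,\Lambda)>0$.*

*Proof.* For a unit vector $e$,

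$$
e\cdot A[g](v)e=\frac1{8\pi}\int\frac{\operatorname{dist}(v_*,v+\mathbb Re)^2}{|v-v_*|^3}\,g_*\,dv_*.
$$

This gives the first claim. For the second, Hölder's inequality yields $\int_{|v|>R}g^{3/4}\lesssim\Lambda^{3/4}R^{-3/4}$. Thus $\int_{B_R}g$ is bounded below for some $R=R(\delta,\Lambda)$. Since $\int_{B_R\cap\mathcal C}g\lesssim R\rho^2$, the first claim applies with $\rho$ small. ∎

### 2.2. Localized upper bounds

Since $\Gamma$ is a compact Lipschitz surface, for $\kappa>0$ and $0<t\le1$ we have

$$
\int_{B_r(z)}e^{-\kappa d(v)/t}\,dv\le C_\kappa\,t\min\{r,1\}^2\qquad(z\in\mathbb R^3,\ r>0). \tag{2.2}
$$

Fix $\chi_0\in C_c^\infty(B_1)$ equal to $1$ near the origin, and set $a_\rho=a\,\chi_0(\cdot/\rho)$.

**Lemma 2.2.** *Let $\kappa>0$ and $0<t\le\rho\le1$. If $\|u\|_{X^1_{t,\kappa}}\le1$, then*

$$
\int_{B_r(z)}|u|\,dv\lesssim t\min\{r,1\}^2\qquad(r\ge t), \tag{2.3}
$$

$$
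\|A[u]\|_{X^2_{t,0}}\lesssim t,\qquad \|a_\rho*u\|_{X^2_{t,0}}\lesssim\rho t,\qquad \|b[u]\|_{X^{6/5}_{t,0}}\lesssim t^{1/2}. \tag{2.4}
$$

*If $\|u\|_{X^2_{t,\kappa}}\le1$, then $\|A[u]\|_{C^{1/4}}\lesssim t$. The constants depend on $\kappa$.*

*Proof.* Integrate the bound on $t^{-3}\int_{B_t(z')}|u|$ over $z'\in B_{2r}(z)$ and use (2.2). This gives (2.3).

Summing (2.3) over dyadic shells gives

$$
\int_{|v-v_*|\ge t}\frac{|u_*|}{|v-v_*|^{\gamma}}\,dv_*\lesssim\begin{cases}t,&\gamma=1,\ 5/4,\\ t\log(2/t),&\gamma=2.\end{cases}
$$

For $\gamma=1$, the region $t\le|v-v_*|\le\rho$ contributes at most $C\rho t$.

For the region $|v-v_*|<t$, use Young's inequality and $\|u\|_{L^1(B_{2t}(z))}\lesssim t^3$. Its contribution to $\|A[u]\|_{X^2_{t,0}}$ is $O(t^2)$, and its contribution to $\|b[u]\|_{X^{6/5}_{t,0}}$ is $O(t)$. This proves (2.4).

For the last claim, note that $|a(z)-a(z')|\lesssim|z-z'|^{1/4}(|z|^{-5/4}+|z'|^{-5/4})$. The far region has already been estimated. By Cauchy–Schwarz, the near region contributes $O(t^{3-\gamma})$ for $\gamma=1,5/4$. ∎

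### 2.3. Non-saturated solutions

We use the following part of [11, Theorem 1.1]. If $0\le f_0\le1$, $f_0\in L^1_3$ and $S(f_0)>0$, then (1.1) has a distributional solution $0\le f\le1$ in $C([0,\infty);L^2)$ with datum $f_0$ that conserves mass and energy. Such a solution is a weak solution in our sense.

Our class of solutions is a priori larger than that of [11], so we include the uniqueness proof.

**Proposition 2.3.** *Let $f_0\in\mathcal M$ and $S(f_0)>0$. There is exactly one weak solution with datum $f_0$. It satisfies $\langle v\rangle^m\nabla f\in L^2((0,T)\times\mathbb R^3)$ for all $m$ and $T$, and*

$$
S(f(t))=S(f_0)+\int_0^tD(f(\tau))\,d\tau. \tag{2.5}
$$

*Proof.* Let $f$ be a weak solution, and let $[0,T]$ be an interval on which $\int g(t)>0$. By continuity and Lemma 2.1, $A:=A[g]\ge c\langle v\rangle^{-3}\mathrm{Id}$ on this interval.

*Step 1: Regularity.* Let $J_\varepsilon$ be a standard mollifier and $f_\varepsilon=J_\varepsilon*f$. Then $\partial_tf_\varepsilon=\nabla\cdot(A\nabla f_\varepsilon+r_\varepsilon)$, where

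$$
r_\varepsilon(v)=\int\big(A(v_*)-A(v)\big)\nabla J_\varepsilon(v-v_*)f_*\,dv_*-J_\varepsilon*\big(b[g]f+b[f]g\big).
$$

By (2.1), $|r_\varepsilon|\lesssim(J_\varepsilon+|z||\nabla J_\varepsilon|)*f$. Thus $r_\varepsilon$ is bounded, uniformly in $\varepsilon$, in every polynomially weighted $L^2$ space. Testing with $\langle v\rangle^{2m+3}f_\varepsilon$ and letting $\varepsilon\to0$ gives the gradient bound on $[0,T]$. In particular, $\partial_tf\in L^2(0,T;H^{-1})$.

*Step 2: Entropy.* Define $\psi_\delta$ on $[0,1]$ by $-\psi_\delta''(x)=(x(1-x)+\delta)^{-1}$ and $\psi_\delta(0)=\psi_\delta(1)=0$. The chain rule and conservation of mass give

$$
\frac d{dt}\int\psi_\delta(f)=\int\frac{A\nabla f\cdot\nabla f}{g+\delta}-\int\frac g{g+\delta}\,b[f]\cdot\nabla f.
$$

Recall that $\nabla f=0$ almost everywhere on $\{g=0\}$. Integrate in time and let $\delta\to0$. Monotone convergence applies to the left side and to the first term on the right, and dominated convergence applies to the last term. Since $b[f]=a*\nabla f$, the limit is (2.5).

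By (2.5) and Lemma 2.1, $\int g$ is bounded below on $[0,T]$ independently of $T$. Hence $\int g$ never vanishes, and $T$ is arbitrary.

*Step 3: Uniqueness.* For two solutions, put $h=f_1-f_2$ and $q=g_1-g_2=(1-f_1-f_2)h$. Then $|q|\le|h|$ and

$$
\partial_th=\nabla\cdot\big(A[g_1]\nabla h-b[f_1]q+A[q]\nabla f_2-b[h]g_2\big). \tag{2.6}
$$

The moment bounds and (2.1) give $|b[f_1]|\lesssim\langle v\rangle^{-2}$. The Cauchy–Schwarz and Hardy–Littlewood–Sobolev inequalities give $\|A[q]\|_{L^\infty}+\|b[h]\|_{L^6}\lesssim\|\langle v\rangle h\|_{L^2}$. Test (2.6) with $\langle v\rangle^2h$ and absorb the terms containing $\nabla h$. We obtain

$$
\frac d{dt}\|\langle v\rangle h\|_{L^2}^2\lesssim\Big(1+\|\langle v\rangle^{5/2}\nabla f_2\|_{L^2}^2+\|\langle v\rangle^{5/2}g_2\|_{L^3}^2\Big)\|\langle v\rangle h\|_{L^2}^2.
$$

The coefficient is integrable in time, so $h=0$. ∎

### 2.4. Lower bound of the entropy production

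**Proposition 2.4.** *If $E$ is not a ball, there are $\delta,c>0$ such that $D(f)\ge c$ whenever $f\in H^1_{loc}$, $0\le f\le1$ and $\|f-\mathbf 1_E\|_{L^1}\le\delta$.*

*Proof.* Otherwise there are $f_j\to\mathbf 1_E$ in $L^1$ with $D(f_j)\to0$. Set $P=\nabla\mathbf 1_E=-\mathbf n\sigma$.

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. Then $\chi\nabla f_j\to P\ne0$ in distributions. Hence $m_j:=\int\chi g_j>0$ for large $j$. Along a subsequence, $\chi g_j/m_j$ converges weakly to a probability measure $\mu$ on $\operatorname{supp}\chi$.

For smooth $\varphi(v,v_*)$, Cauchy–Schwarz gives

$$
\Big|\iint\varphi\,\chi\chi_*\,(v-v_*)\times\big((g_j)_*\nabla f_j-g_j(\nabla f_j)_*\big)\Big|\le C_{\varphi,\chi}\,D(f_j)^{1/2}m_j.
$$

Divide by $m_j$ and pass to the limit. This yields the identity of measures

$$
(v-v_*)\times(P\otimes\mu-\mu\otimes P)=0. \tag{2.7}
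$$

Integrate (2.7) in $v_*$. Since $\int P=0$ and $\int v\times P=0$, we get $(v-\bar v)\times\nabla\mathbf 1_E=0$, where $\bar v$ is the mean of $\mu$. Thus $E$ is radially symmetric about $\bar v$, which we take as the origin.

As $E$ is Lipschitz and is not a ball, $\Gamma$ consists of finitely many concentric spheres, and there are at least two. Therefore $P=v\,\lambda$, where the signed measure $\lambda$ takes both signs and gives no mass to lines.

Now repeat the construction with $\chi=0$ near the origin, so that $\mu(\{0\})=0$. Identity (2.7) becomes

$$
(v\times v_*)(\lambda\otimes\mu-\mu\otimes\lambda)=0.
$$

The set $\{v\times v_*=0\}$ is null for both product measures. Hence $\lambda\otimes\mu=\mu\otimes\lambda$. Integrating in $v_*$ gives $\lambda=\lambda(\mathbb R^3)\mu$, which has only one sign. This is a contradiction. ∎

## 3. Proof of Theorem 1.1(1): Existence

From now on, $E$ is not a ball. Theorem 1.1(1) follows from the next proposition with $f_0^j=(1-1/j)\mathbf 1_E$, $j\ge2$.

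**Proposition 3.1.** *Let $f_0^j$ be as in Theorem 1.1(3). A subsequence of the corresponding solutions $f^j$ converges in $C([0,T];L^1)$, for every $T$, to a melting solution. Moreover, there is $t_0>0$ such that every melting solution satisfies*

$$
S(f(t))\ge ct\qquad(0\le t\le t_0). \tag{3.1}
$$

*Proof.* For $0\le f\le1$ we have $\|f-\mathbf 1_E\|_{L^1}=\int f+|E|-2\int_Ef$. By conservation of mass and (1.3), every weak solution therefore satisfies

$$
\|f(t)-\mathbf 1_E\|_{L^1}\le\|f(0)-\mathbf 1_E\|_{L^1}+2\|\varphi-\mathbf 1_E\|_{L^1}+C_\varphi t \tag{3.2}
$$

for $\varphi\in C_c^\infty$. Here $C_\varphi$ depends only on $\varphi$ and a bound for the mass.

Choose $\varphi$ close to $\mathbf 1_E$ and then $t_0$ small. For large $j$, Propositions 2.3 and 2.4 give $S(f^j(t))\ge c\min\{t,t_0\}$. For a melting solution, the same argument on $[\varepsilon,t]$ gives (3.1) as $\varepsilon\to0$.

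By Lemma 2.1, the equations for $f^j$ are uniformly parabolic on compact subsets of $(0,\infty)\times\mathbb R^3$. The fluxes $b[f^j]g^j$ are uniformly bounded. The De Giorgi–Nash estimate gives a subsequence that converges locally uniformly there.

The energy bound controls large velocities, and (3.2) controls small times. Hence the convergence holds in $C([0,T];L^1)$. By (2.1), the limit satisfies (1.3). The lower bound for $\int g^j(t)$ in Lemma 2.1 passes to the limit for each $t>0$. The limit is therefore a melting solution. ∎

## 4. Proof of Theorem 1.2: Short-time asymptotics

### 4.1. Estimates in the layer

**Proposition 4.1.** *After decreasing $t_0$, every melting solution satisfies, for $0<t\le t_0$,*

$$
\|f(t)-\mathbf 1_E\|_{X^1_{t,1/2}}\lesssim1,\qquad \|f(t)-\mathbf 1_E\|_{L^1}\sim\int g(t)\sim S(f(t))\sim t, \tag{4.1}
$$

$$
A[g(t)]\ge ct\langle v\rangle^{-3}\mathrm{Id},\qquad \|A[g(t)]\|_{C^{1/4}}\lesssim t. \tag{4.2}
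$$

*For $z\in\mathbb R^3$, the function $F(s,x)=f(ts,z+tx)$ satisfies*

$$
\big\||\partial_sF|+|\nabla F|+|\nabla^2F|\big\|_{L^2((1/2,1)\times B_1)}\lesssim e^{-d(z)/(5t)}. \tag{4.3}
$$

*Proof. Step 1: Upper bounds.* Set

$$
L(t)=t+\Big(\int_0^t\|A[g(\tau)]\|_{L^\infty}\,d\tau\Big)^{1/2}.
$$

By (2.1), $L\le1$ for small $t$. Let $\varphi=e^{-\langle(v-z)/\ell\rangle}$ with $0<\ell\le1$. Take $u=f$ if $z\notin E$, and $u=1-f$ if $z\in E$. Since $g\le u$ and $\int\nabla\cdot(A[g]\nabla\varphi)=0$, equation (1.3) gives

$$
\frac d{d\tau}\int u\varphi\lesssim\big(\ell^{-2}\|A[g(\tau)]\|_{L^\infty}+\ell^{-1}\big)\int u\varphi.
$$

Also $u(0)=0$ on $B_{d(z)}(z)$, so $\int u(0)\varphi\lesssim\ell^3e^{-d(z)/(2\ell)}$.

If $d(z)\ge\ell$, then $u=|f-\mathbf 1_E|$ on $B_\ell(z)$. If $d(z)<\ell$, we simply use $|f-\mathbf 1_E|\le1$. Gronwall's inequality therefore gives

$$
\|f(t)-\mathbf 1_E\|_{X^1_{\ell,1/2}}\le C\exp\big(CL(t)^2/\ell^2\big). \tag{4.4}
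$$

Take $\ell=L(t)$. Since $g^2\le g\le|f-\mathbf 1_E|$, we have $\|g(t)\|_{X^2_{\ell,1/4}}\lesssim1$. Lemma 2.2 then gives $\|A[g(t)]\|_{C^{1/4}}\lesssim L(t)$. As $L$ is nondecreasing, it follows that $L(t)\le t+C(tL(t))^{1/2}$. Thus $L(t)\lesssim t$.

We may now take $\ell=t$ in (4.4). Jensen's inequality and (2.3) give $\int g^{1/2}\lesssim t$. All the upper bounds in (4.1) and (4.2) follow.

*Step 2: Lower bounds.* By (3.1),

$$
t\lesssim\int g^{3/4}\le\Big(\int g\Big)^{1/2}\Big(\int g^{1/2}\Big)^{1/2}.
$$

Hence $\int g\gtrsim t$, which completes (4.1).

Fix a ball $B_R$ containing $\{d\le1\}$. The mass of $g$ outside $B_R$ is $O(e^{-c/t})$. The part of a cylinder of radius $\rho\ge t$ inside $B_R$ is covered by $O(1/\rho)$ balls of radius $2\rho$. By (2.3), it carries mass $O(\rho t)$. Lemma 2.1, with a fixed small $\rho$, completes (4.2).

*Step 3: Derivatives.* On $(1/4,1)\times B_2$,

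$$
\partial_sF=\nabla\cdot\big(\tilde A\nabla F-\tilde b\,F(1-F)\big),
$$

where $\tilde A=t^{-1}A[g]$ and $\tilde b=b[f]$ are evaluated at $(ts,z+tx)$. We have

$$
c\langle z\rangle^{-3}\mathrm{Id}\le\tilde A\le C\,\mathrm{Id},\qquad |\nabla_x\tilde A|+|\tilde b|\le C,\qquad \nabla_x\cdot\tilde b=-tF.
$$

Thus both $u=F$ and $u=1-F$ satisfy $|\partial_su-\nabla\cdot(\tilde A\nabla u)|\lesssim|\nabla u|+u$.

The Caccioppoli and interior $H^2$ estimates have constants that are polynomial in the ellipticity ratio. They bound the left side of (4.3) by $C\langle z\rangle^m\|u\|_{L^2((1/4,1)\times B_2)}$ for some fixed $m$. With $u$ chosen as in Step 1, this is at most $C\langle z\rangle^me^{-d(z)/(4t)}$. Since $\langle z\rangle\lesssim1+d(z)$, we obtain (4.3). ∎

### 4.2. The one-dimensional problem

**Lemma 4.2.** *Problem (1.5) has a unique solution, and $\Phi$ is continuous. The function $w=-W'$ is positive, even and has Gaussian decay. The function $k(\xi)=\int_\xi^\infty\zeta w(\zeta)\,d\zeta$ satisfies*

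$$
k=\alpha w+\beta W(1-W),\qquad 2\int kw=\Phi,\qquad k\ge\eta\,\alpha w. \tag{4.5}
$$

*Here $\eta>0$ can be chosen uniformly for $(\alpha,\beta)$ in a compact subset of $(0,\infty)\times\mathbb R$.*

*Proof.* In (1.5), truncate the factor $1-2W$ to $[-1,1]$. Solve with $W(0)=1/2$ and $W'(0)=-p<0$. The solution satisfies $W(-\xi)=1-W(\xi)$, and

$$
|w'/w+\xi/\alpha|\le|\beta|/\alpha. \tag{4.6}
$$

Hence $\int_0^\infty w$ is continuous in $p$ and comparable to $p$. Choose $p$ so that this integral equals $1/2$. Then $0<W<1$, so the truncation is inactive.

For uniqueness, note that $W(r/s)$ solves (4.8) below with $\nu(s)=\alpha s$, and apply Lemma 6.1 to the difference of two solutions. Uniqueness and the uniform bounds from (4.6) give the continuity of $\Phi$.

Integrating (1.5) over $(\xi,\infty)$ gives the first identity in (4.5). The second follows from

$$
2\int kw=\int k\,(1-2W)'=\int\xi w(1-2W)=-\int\xi\,\big(W(1-W)\big)'=\Phi.
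$$

Finally, $k$ is even. For $\xi\ge0$, (4.6) gives

$$
k(\xi)\ge w(\xi)e^{-|\beta|/\alpha}\int_0^1(\xi+r)e^{-(\xi r+r^2/2)/\alpha}\,dr\ge e^{-|\beta|/\alpha}\big(1-e^{-1/(2\alpha)}\big)\alpha w(\xi).\qquad∎
$$

We say that $u(s,r)$ satisfies the *layer bound* if

$$
\frac1s\int_{r-s}^{r+s}|u(s,r')|\,dr'\le Ce^{-c|r|/s}. \tag{4.7}
$$

This implies $\|u(s)\|_{L^1}\lesssim s$. In the next two lemmas, interior parabolic estimates make the solutions smooth in $r$ for $s>0$. Together with (4.7), they justify the integrations in $r$.

The first lemma says that the thickness of the layer is monotone and strictly sublinear in the viscosity.

**Lemma 4.3.** *Let $\nu$ be continuous with $\nu(s)\sim s$. Let $0\le F\le1$ be nonincreasing in $r$ and solve*

$$
\partial_sF=\nu(s)\partial_r^2F-\beta\,\partial_r\big(F(1-F)\big),\qquad F(0)=\mathbf 1_{r<0}. \tag{4.8}
$$

*Assume that $F-\mathbf 1_{r<0}$ satisfies (4.7), and set $G(s)=\int F(1-F)\,dr$.*

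*(i) If $\nu(s)\ge\alpha s$ for all $s$, then $G(s)\ge s\,\Phi(\alpha,\beta)$.*

*(ii) If $\lambda\ge1$ and $\nu(s)\le\lambda\big(1+\eta(\lambda-1)\big)\alpha s$ for all $s$, then $G(s)\le\lambda s\,\Phi(\alpha,\beta)$.*

*Proof.* The primitive $V=\int_r^\infty F$ solves $\partial_sV=\nu\partial_r^2V+\beta F(1-F)$.

Put $\xi=r/(\lambda s)$, $\bar F=W(\xi)$ and $\bar V=\int_r^\infty\bar F$. Then $\partial_s\bar V=\lambda k(\xi)$ and $\partial_r^2\bar V=w(\xi)/(\lambda s)$. In case (ii), (4.5) gives

$$
\partial_s\bar V-\beta\bar F(1-\bar F)=(\lambda-1)k+\alpha w\ge\big(1+\eta(\lambda-1)\big)\alpha w\ge\nu\,\partial_r^2\bar V.
$$

Thus $Z=V-\bar V$ satisfies

$$
\partial_sZ-\nu\partial_r^2Z+\beta(1-F-\bar F)\partial_rZ\le0,\qquad |Z|\lesssim s.
$$

The maximum principle gives $Z\le0$. Conservation of mass and the symmetry of $W$ give $Z(s,\pm\infty)=0$. Therefore

$$
G(s)-\lambda s\Phi=-\int(1-F-\bar F)\,\partial_rZ\,dr=\int|\partial_rF+\partial_r\bar F|\,Z\,dr\le0.
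$$

For (i), take $\lambda=1$. The inequalities for $\bar V$ and $Z$ are then reversed. ∎

The second lemma is the corresponding statement for the linearized problem.

**Lemma 4.4.** *Let $F=W(r/s)$. For $0<s\le1$, let $H$ satisfy (4.7) and*

$$
\partial_sH=\alpha s\,\partial_r^2H-\beta\,\partial_r\big((1-2F)H\big)+\omega(s)\,\partial_r^2F, \tag{4.9}
$$

*where $\omega$ is measurable and $|\omega(s)|\le\lambda\alpha s$ almost everywhere. Then*

$$
\Big|\int(1-2F)H\,dr\Big|\le\frac{\lambda}{1+\eta}\,s\,\Phi(\alpha,\beta).
$$

*Proof.* Put $\xi=r/s$ and $\mathcal P=\partial_s-\alpha s\partial_r^2+\beta(1-2F)\partial_r$. The primitive $Z=\int_r^\infty H$ satisfies $|Z|\lesssim s$ and $\mathcal PZ=s^{-1}\omega\,w(\xi)$. Hence $|\mathcal PZ|\le\lambda\alpha w$.

Using $k'=-\xi w$ and (1.5), we compute

$$
\mathcal P\big(s\,k(\xi)\big)=k+\alpha w+\xi\big(\alpha w'+(\xi-\beta(1-2W))w\big)=k+\alpha w\ge(1+\eta)\alpha w.
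$$

The maximum principle gives $|Z|\le\frac\lambda{1+\eta}\,s\,k(\xi)$. Integrating by parts,

$$
\Big|\int(1-2F)H\,dr\Big|=\frac2s\Big|\int w(\xi)Z\,dr\Big|\le\frac{2\lambda s}{1+\eta}\int kw\,d\xi.
$$

The conclusion follows from (4.5). ∎

### 4.3. Identification of the limit

*Proof of Theorem 1.2.* The two-sided bounds are contained in (4.1).

*Step 1: Comparison for (1.6).* Let $\alpha_1,\alpha_2$ be bounded above and below by positive constants. We claim that

$$
\alpha_1\le\mathcal T\alpha_1\ \text{ and }\ \alpha_2\ge\mathcal T\alpha_2\quad\Longrightarrow\quad\alpha_1\le\alpha_2. \tag{4.10}
$$

Choose $\eta$ uniformly on the range of $(\alpha_2,\beta_E)$. If (4.10) fails, then $\operatorname{ess\,sup}(\alpha_1/\alpha_2)=\lambda(1+\eta(\lambda-1))$ for some $\lambda>1$. Lemma 4.3(ii), applied to $W_{\alpha_1,\beta_E}(r/s)$, gives $\Phi(\alpha_1,\beta_E)\le\lambda\Phi(\alpha_2,\beta_E)$. Since $K\ge0$, we get $\alpha_1\le\lambda\alpha_2$, a contradiction.

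In particular, (1.6) has at most one solution in the stated class.

*Step 2: Compactness.* Let $t_j\to0$ and set $A_j(s,v)=t_j^{-1}A[g(t_js)](v)$. By (4.3), for $s,s'\in[1/2,1]$,

$$
\|g(ts)-g(ts')\|_{X^2_{t,1/5}}\lesssim|s-s'|^{1/2}.
$$

Together with Lemma 2.2 and (4.2), this shows that the $A_j$ are bounded and equicontinuous on compact subsets of $(0,\infty)\times\mathbb R^3$. Along a subsequence, they converge locally uniformly to some $A_\infty$. For $y\in\Gamma$ we have $A_\infty(s,y)\sim s\,\mathrm{Id}$.

Fix a regular point $y$, and write $r=x\cdot\mathbf n(y)$. By the De Giorgi–Nash estimate, the functions $F_j(s,x)=f(t_js,y+t_jx)$ are precompact for locally uniform convergence. By (2.1), any limit solves

$$
\partial_sF=A_\infty(s,y):\nabla^2F-b[\mathbf 1_E](y)\cdot\nabla\big(F(1-F)\big).
$$

Since $d(y+t_jx)/t_j\to|r|$, estimate (4.1) gives

$$
s^{-3}\int_{B_s(x)}|F(s)-\mathbf 1_{\{r<0\}}|\lesssim e^{-|x\cdot\mathbf n(y)|/(2s)}.
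$$

By Lemma 6.1, this initial value problem obeys the comparison principle. The limit is therefore unique, and no further subsequence depending on $y$ is needed. Comparing $F$ with its translates shows that it depends only on $(s,r)$ and is nonincreasing in $r$. It solves (4.8) with

$$
\nu(s,y)=\mathbf n(y)\cdot A_\infty(s,y)\mathbf n(y),\qquad \beta=\beta_E(y).
$$

*Step 3: Self-similarity.* Let $G(s,y)=\int F(1-F)\,dr$. Lemma 6.2, applied to $u_j=g(t_js)$, gives

$$
A_\infty(s,v)=\int_\Gamma a(v-y)G(s,y)\,d\sigma(y),\qquad \nu(s,y)=\int_\Gamma K(y,y')G(s,y')\,d\sigma(y').
$$

Define $\alpha_-(y)=\inf_{s>0}\nu(s,y)/s$ and $\alpha_+(y)=\sup_{s>0}\nu(s,y)/s$. By Lemma 4.3,

$$
s\,\Phi(\alpha_-,\beta_E)\le G\le s\,\Phi(\alpha_+,\beta_E).
$$

It follows that $\alpha_+\le\mathcal T\alpha_+$ and $\alpha_-\ge\mathcal T\alpha_-$. By (4.10), $\alpha_+=\alpha_-=:\alpha_E$, and this function solves (1.6).

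Consequently $F=W_{\alpha_E(y),\beta_E(y)}(r/s)$ for almost every $y$, and $A_\infty=sA_E$. We may take $\alpha_E=\mathbf n\cdot A_E\mathbf n$ at every regular point, and then the formula for $F$ holds at every regular point. These limits do not depend on the sequence $t_j$. This proves (1.7) and (1.8). ∎

## 5. Proof of Theorem 1.1(2) and (3): Uniqueness and stability

*Proof of Theorem 1.1(2).* Let $f_1,f_2$ be melting solutions, and define $h,q$ as in (2.6). For $0<t\le t_0$, set

$$
N(t)=\|h(t)\|_{X^1_{t,1/10}},\qquad \bar N(t)=\sup_{0<\tau\le t}N(\tau),\qquad M(t)=t^{-1}\|A[q(t)]\|_{X^2_{t,0}}.
$$

By (2.4) and (4.1), $M\lesssim N\lesssim1$.

*Step 1: A localized estimate for the difference.* We claim that

$$
N(t)\lesssim\Big(\int_0^1M(ts)^2\,ds\Big)^{1/2}+t^{1/2}\bar N(t). \tag{5.1}
$$

Write (2.6) as

$$
\partial_th=\nabla\cdot\big(A[g_1]\nabla h-b[f_1](1-f_1-f_2)h\big)+g_2h+\mathcal R,
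$$

$$
\mathcal R=A[q]:\nabla^2f_2+\big(b[q]-(1-2f_2)b[h]\big)\cdot\nabla f_2.
$$

Let $\tau_i=2^{-i}t$ for $i\ge0$, and rescale the cylinder $(\tau_i/2,\tau_i)\times B_{\tau_i}(z')$ as in (4.3). Estimate the first term of $\mathcal R$ by Cauchy–Schwarz. For the second, use (2.4), Hölder's inequality with exponents $6/5$ and $6$, and the embedding $H^1(B_1)\subset L^6(B_1)$. This gives

$$
\tau_i^{-3}\int_{\tau_i/2}^{\tau_i}\int_{B_{\tau_i}(z')}|\mathcal R|\lesssim M_i\,e^{-d(z')/(5\tau_i)}, \tag{5.2}
$$

where

$$
M_i=\Big(\int_{1/2}^1M(\tau_is)^2\,ds\Big)^{1/2}+t^{1/2}\bar N(t).
$$

Let $\varphi=e^{-\langle(v-z)/t\rangle}$. On $(0,t)$ we have $|A[g_1]|\lesssim t$, so Lemma 6.1 applies with $\ell=t$ and $\Lambda=C/t$. Gronwall's inequality absorbs the term $g_2h$. Since $h(0)=0$, averaging (5.2) in $z'$ yields

$$
\int|h(t)|\varphi\lesssim\int_0^t\!\!\int|\mathcal R|\varphi\lesssim\sum_{i\ge0}M_i\int e^{-d(v)/(5\tau_i)}\varphi(v)\,dv.
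$$

The triangle inequality gives $e^{-d(v)/(10\tau_i)}\varphi(v)^{1/2}\le e^{-d(z)/(10t)}$. By (2.2),

$$
\int e^{-d(v)/(10\tau_i)}\varphi(v)^{1/2}\,dv\lesssim\tau_it^2.
$$

Hence $N(t)\lesssim\sum_i2^{-i}M_i$, and (5.1) follows by Cauchy–Schwarz.

*Step 2: Normalization.* Suppose that $\bar N(t)>0$ for all $t>0$. Choose $t_j\to0$ such that

$$
N(t_j)\ge\tfrac12N_j,\qquad N_j:=\bar N(t_j)>0. \tag{5.3}
$$

For $0<s\le1$, define

$$
\mu_j(s)=\frac{q(t_js)}{t_jN_j},\qquad B_j(s)=a*\mu_j(s).
$$

By (2.3), a subsequence of $\mu_j$ converges weak-$*$, as measures on $(0,1)\times\mathbb R^3$, to a limit $\mu(s)\,ds$. For almost every $s$, it satisfies

$$
|\mu(s)|(B_\rho(z))\lesssim s\min\{\rho,1\}^2\qquad(z\in\mathbb R^3,\ \rho>0).
$$

Thus $B(s):=a*\mu(s)$ is continuous in $v$, and $|B(s,v)|\lesssim s$.

For each $y\in\Gamma$ we have

$$
B_j(s,y+t_jx)\rightharpoonup B(s,y)\quad\text{in }L^2_{loc}((0,1]\times\mathbb R^3). \tag{5.4}
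$$

Indeed, the kernel $a-a_\rho$ is Lipschitz and vanishes at infinity, so its contribution converges weakly. The contribution of $a_\rho$ is $O(\rho)$, by (2.4) and the bound on $\mu$.

*Step 3: The linearized layer.* Fix a regular point $y$, put $r=x\cdot\mathbf n(y)$, and set

$$
H_j(s,x)=N_j^{-1}h(t_js,y+t_jx),\qquad F=W_{\alpha_E(y),\beta_E(y)}(r/s).
$$

The $H_j(s)$ are bounded in $L^1_{loc}$, uniformly in $s\in(0,1]$. We pass to the limit in the rescaled form of (2.6), using the following facts.

- By Theorem 1.2, the rescalings of both $f_1$ and $f_2$ converge locally uniformly to $F$. By (4.3) and interpolation, their gradients converge strongly in $L^2_{loc}$.
- The rescaled diffusion matrix converges locally uniformly to $sA_E(y)$. Its divergence in $x$ is $b[g_1(t_js)]$, which tends to zero uniformly. Also $b[f_1(t_js)]\to b[\mathbf 1_E]$ uniformly.
- By (2.4), the rescaling of $N_j^{-1}b[h]$ tends to zero in $L^{6/5}_{loc}$.

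The equation makes $H_j$ equicontinuous in $s$ with values in distributions, locally on $(0,1]$. By (5.4), every limit $H$ solves

$$
\partial_sH=sA_E(y):\nabla^2H-b[\mathbf 1_E](y)\cdot\nabla\big((1-2F)H\big)+\omega(s,y)\,\partial_r^2F, \tag{5.5}
$$

where $\omega(s,y)=\mathbf n(y)\cdot B(s,y)\mathbf n(y)$. For each $s$, the measure $H(s)$ satisfies

$$
|H(s)|(B_s(x))\lesssim s^3e^{-|x\cdot\mathbf n(y)|/(10s)}. \tag{5.6}
$$

There is at most one solution of (5.5)–(5.6). The difference of two solutions solves a homogeneous parabolic equation with smooth coefficients for $s>0$, so it is smooth. By (5.6), its norm in $L^1(e^{-\langle x\rangle}dx)$ tends to zero as $s\to0$. Lemma 6.1 then shows that it vanishes.

It follows that $H_j(s)\to H(s)$ for every $s$ and every regular $y$, along the subsequence chosen in Step 2. Uniqueness also shows that $H$ is invariant under translations orthogonal to $\mathbf n(y)$. By interior regularity, $H$ is a function of $(s,r)$ that is smooth in $r$. It satisfies (4.7) and (4.9), with $\alpha=\alpha_E(y)$ and $\beta=\beta_E(y)$.

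*Step 4: Contraction.* Set $m(s,y)=\int(1-2F)H\,dr$. Lemma 6.2, applied to $u_j=q(t_js)/N_j$, gives for every $s\in(0,1]$

$$
\big\|B_j(s)-a*(m(s,\cdot)\sigma)\big\|_{X^2_{t_j,0}}\to0. \tag{5.7}
$$

The same lemma gives $\mu(s)=m(s,\cdot)\sigma$ for almost every $s$. Hence, almost everywhere,

$$
\omega(s,y)=\int_\Gamma K(y,y')\,m(s,y')\,d\sigma(y').
$$

Let

$$
\lambda=\operatorname*{ess\,sup}_{(s,y)\in(0,1)\times\Gamma}\frac{|\omega(s,y)|}{s\,\alpha_E(y)}<\infty.
$$

Choose $\eta$ uniformly on the range of $(\alpha_E,\beta_E)$. By Lemma 4.4 and (1.6),

$$
|\omega(s,y)|\le\frac{\lambda s}{1+\eta}\,\mathcal T\alpha_E(y)=\frac{\lambda}{1+\eta}\,s\,\alpha_E(y).
$$

Therefore $\lambda=0$, and Lemma 4.4 gives $m=0$.

By (5.7), $M(t_js)/N_j\to0$ for every $s\in(0,1]$. These ratios are uniformly bounded. Dominated convergence in (5.1) now gives $N(t_j)/N_j\to0$, which contradicts (5.3).

Thus $f_1=f_2$ on some interval $[0,t_1]$ with $t_1>0$. Since $S(f_1(t_1))>0$, Proposition 2.3 gives $f_1=f_2$ for all time.

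*Step 5: Classification.* Let $f$ be any weak solution with datum $\mathbf 1_E$, and set $T_*=\sup\{t\ge0:g(t)=0\}$. By Proposition 2.3, a solution that is non-saturated at one time is non-saturated at all later times. Hence $g(t)=0$ for $t\le T_*$, and (1.3) gives $f(t)=\mathbf 1_E$ for these times. If $T_*<\infty$, then $f(T_*+\cdot)$ is a melting solution, so it equals $f_E$.

Conversely, each function $f_E((t-T_*)^+)$ is continuous in $L^1$ and satisfies (1.3). ∎

*Proof of Theorem 1.1(3).* By Proposition 3.1, every subsequence of $f^j$ has a further subsequence that converges in $C([0,T];L^1)$ to a melting solution. By part (2), that solution is $f_E$. Hence the whole sequence converges. ∎

## 6. Appendix

The first lemma is the usual weighted $L^1$ inequality; compare [15]. It holds in any dimension.

**Lemma 6.1.** *On a time interval, let $h\in L^2_{loc}(H^1_{loc})$ satisfy $\sup_{t,z}\int_{B_1(z)}|h(t)|<\infty$ and*

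$$
\partial_th=\nabla\cdot(\mathsf A\nabla h-\mathsf b\,h)+R,\qquad R\in L^2_{loc}.
$$

*Suppose that $\mathsf A$ is symmetric and nonnegative, $|\mathsf A|\le\Lambda\ell^2$, and $|\nabla\mathsf A|+|\mathsf b|\le\Lambda\ell$. Then, for $\varphi=e^{-\langle(v-z)/\ell\rangle}$,*

$$
\frac d{dt}\int h^+\varphi\le C\Lambda\int h^+\varphi+\int|R|\varphi.
$$

*The same inequality holds with $-h$ in place of $h$.*

*Proof.* First let $\varphi\ge0$ be smooth with compact support, and test with $\varphi\min\{h^+/\delta,1\}$. The term quadratic in $\nabla h$ has a favourable sign. The term in which the derivative falls on the truncation and multiplies $\mathsf bh$ is bounded by $\int_{\{0<h<\delta\}}|\mathsf b||\nabla h|\varphi$, which tends to zero. Letting $\delta\to0$ gives

$$
\frac d{dt}\int h^+\varphi\le\int h^+\big(\nabla\cdot(\mathsf A\nabla\varphi)+\mathsf b\cdot\nabla\varphi\big)+\int|R|\varphi.
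$$

By approximation, this holds for the exponential weight, which satisfies $|\nabla^i\varphi|\lesssim\ell^{-i}\varphi$ for $i=1,2$. ∎

The second lemma recovers a surface measure from limits at regular points.

**Lemma 6.2.** *Let $t_j\to0$, and let $\|u_j\|_{X^1_{t_j,\kappa}}$ be bounded for some $\kappa>0$. Suppose that, for almost every $y\in\Gamma$,*

$$
u_j(y+t_jx)\to u^y\big(x\cdot\mathbf n(y)\big)\quad\text{in distributions},
$$

*with $u^y\in L^1(\mathbb R)$. Then $m(y)=\int u^y\,dr$ is bounded, $t_j^{-1}u_j$ converges weakly to $m\sigma$ as a measure, and*

$$
\big\|t_j^{-1}A[u_j]-a*(m\sigma)\big\|_{X^2_{t_j,0}}\to0.
$$

*Proof.* The rescaled functions have locally bounded mass. Their limits satisfy $\int_{|r|\ge L}|u^y|\lesssim e^{-\kappa L}$ for $L\ge0$. In particular, $m$ is bounded.

The mass of $u_j$ away from $\Gamma$ is exponentially small. By a partition of unity, it suffices to consider a continuous test function $\varphi$ supported in a chart where $E=\{v_3<\psi(v')\}$.

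Let $\zeta\in C_c^\infty(\mathbb R^2)$ have integral $1$. Let $\chi\in C_c^\infty(\mathbb R)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-L,L]$. By (2.2), inserting the factor $\chi((v_3-\psi(v'))/t_j)$ changes $t_j^{-1}\int u_j\varphi$ by $O(e^{-cL})$ for large $j$. With $y=(y',\psi(y'))$, the modified integral equals

$$
\int dy'\int(u_j\varphi)(y+t_jx)\,\chi\Big(x_3-\frac{\psi(y'+t_jx')-\psi(y')}{t_j}\Big)\zeta(x')\,dx.
$$

For fixed $L$, the inner integral is uniformly bounded. For almost every $y'$ it converges to

$$
\varphi(y)\,J\int u^y(r)\chi(Jr)\,dr,\qquad J=(1+|\nabla\psi(y')|^2)^{1/2}.
$$

Since $d\sigma=J\,dy'$, dominated convergence followed by $L\to\infty$ proves the weak convergence.

The measures $t_j^{-1}u_j$ are bounded and tight, and $a-a_\rho$ is Lipschitz and vanishes at infinity. Hence $(a-a_\rho)*(t_j^{-1}u_j-m\sigma)\to0$ uniformly. The contribution of $a_\rho$ is $O(\rho)$ in $X^2_{t_j,0}$, by (2.4) and the boundedness of $m$. Letting $\rho\to0$ completes the proof. ∎
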